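\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}{\mathcal}
\newcounter{claimno}
\newcommand{\claim}[1]{\par\medskip\refstepcounter{claimno}\noindent(\theclaimno) \emph{#1}\par\medskip}

\title{Necklaces and the number of induced paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Nguyen, Scott and Seymour, confirming a conjecture of Le, says that graphs without many pairwise anticomplete cycles have only polynomially many induced paths. What exactly does a graph need in order to have many induced paths?

One construction is evident. Take $k$ graphs, each consisting of two different induced paths between the same two vertices, and string them together at their ends. We call the result a \emph{$k$-necklace}; it has at least $2^k$ induced paths.

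We prove that necklaces are the only obstruction to a quasi-polynomial bound, and that a polynomial bound is false. More precisely, the maximum number of induced paths in an $n$-vertex graph with no induced $k$-necklace is $2^{(\log n)^{\Theta(k)}}$. It follows that every class closed under induced minors has either quasi-polynomially or exponentially many induced paths, and the former holds exactly when the class excludes a chain of squares and a chain of diamonds. The same gap holds for all hereditary classes definable in counting monadic second-order logic.
\end{abstract}

\section{Introduction}

\subsection{Background}
All graphs are finite and simple, and logarithms are to base two. We write $\N$ for the set of positive integers and $[n]$ for $\{1,\dots,n\}$. A graph $G$ \emph{contains} $H$ if $H$ is isomorphic to an induced subgraph of $G$, and a class is \emph{hereditary} if it is closed under induced subgraphs. An \emph{induced minor} of $G$ is a graph obtained from $G$ by deleting vertices and contracting edges. Two sets of vertices are \emph{anticomplete} if they are disjoint and no edge joins them. A function is \emph{quasi-polynomial} if it is at most $2^{(\log n)^{O(1)}}$.

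A basic problem about a natural family of vertex sets is to find the graph classes in which the family is small enough to be listed. For maximal stable sets the answer is classical: a hereditary class has polynomially many of them if and only if it excludes some matching \cite{Alekseev,BY}. For minimal separators the problem has been studied intensively in recent years \cite{Gajarsky,GL,MP}. Gartland and Lokshtanov identified the induced subgraphs responsible for a more than quasi-polynomial number of minimal separators, and deduced the following. Here CMSO stands for counting monadic second-order logic, in which one can define, for instance, every class given by finitely many excluded induced subgraphs, induced subdivisions or induced minors.

\begin{theorem}[Gartland and Lokshtanov \cite{GL}]\label{thm:GL}
Every hereditary CMSO-definable class either has quasi-polynomially many minimal separators, or has arbitrarily large members with exponentially many.
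\end{theorem}

Induced paths are dual to minimal separators. The induced paths from $a$ to $b$ are the minimal connected sets containing $a$ and $b$, and the minimal $a$-$b$ separators are the minimal sets meeting all their interiors. Much less is known on this side. Let $\pi(G)$ be the number of induced paths in $G$. For a class $\mc C$, let $\pi_{\mc C}(n)$ be the maximum of $\pi(G)$ over all $G\in\mc C$ with at most $n$ vertices. The principal result about these numbers is the following, which settled a conjecture of Le.

\begin{theorem}[Nguyen, Scott and Seymour \cite{NSS}]\label{thm:NSS}
For every $c\in\N$, the graphs with no $c$ pairwise anticomplete cycles have polynomially many induced paths.
\end{theorem}

The hypothesis of Theorem~\ref{thm:NSS} is far from necessary. For instance, if every block of $G$ is complete, then $\pi(G)\le |V(G)|^2$, however many anticomplete cycles there are. Which classes, then, have few induced paths? We have not seen this counterpart of the question for minimal separators stated in print, and we know of no earlier answer, even for classes closed under induced minors. We answer it here at the level of generality and precision of Theorem~\ref{thm:GL}.

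\subsection{The main result}
A \emph{bead} is a graph with two specified vertices, its \emph{ends}, whose vertex set is the union of two distinct induced paths between the ends. The two paths may share further vertices, and there may be edges between them. The ends of a bead are necessarily distinct and non-adjacent. A \emph{$k$-necklace} is obtained from disjoint beads $B_1,\dots,B_k$ by identifying the second end of $B_i$ with the first end of $B_{i+1}$ for each $i\in[k-1]$. The ends of the beads then form a sequence $v_0,\dots,v_k$ of \emph{joints}, and there are at least $2^k$ induced paths from $v_0$ to $v_k$. Our main result is:

\begin{theorem}\label{thm:main}
For every $k\in\N$ and all sufficiently large $n$, the maximum number of induced paths in an $n$-vertex graph that contains no $k$-necklace is at least $2^{(\log n)^{k/50}}$ and at most $2^{(\log n)^{73k}}$.
\end{theorem}

Every $(2c-1)$-necklace contains $c$ pairwise anticomplete cycles, so the upper bound applies to all graphs in Theorem~\ref{thm:NSS}. The lower bound shows that in this generality one cannot ask for a polynomial, or even for $2^{(\log n)^{c}}$ with an absolute constant $c$.

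There are two beads on four vertices: the \emph{square} $C_4$ and the \emph{diamond} $K_4-e$, each with two non-adjacent vertices as ends. A \emph{$k$-chain} is a $k$-necklace whose beads are squares and diamonds. We denote by $\Sigma_k$ the $k$-chain of squares, and by $\Delta_k$ the $k$-chain of diamonds.

\begin{corollary}\label{cor:dichotomy}
Let $\mc C$ be a class that is closed under induced minors, or is hereditary and CMSO-definable. Then either $\pi_{\mc C}$ is quasi-polynomial or $\pi_{\mc C}(n)\ge 2^{\Omega(n)}$. If $\mc C$ is closed under induced minors, then the first outcome holds if and only if $\Sigma_k,\Delta_k\notin\mc C$ for some $k$.
\end{corollary}

We will see that, for both kinds of classes, ``quasi-polynomial'' cannot be replaced by ``polynomial.'' There are also algorithmic consequences. The last item below was known, with polynomial running time, for graphs with no long induced path \cite{DDHP}.

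\begin{corollary}\label{cor:alg}
For fixed $k$, one can decide in quasi-polynomial time whether a graph contains a $k$-necklace. In graphs that contain none, one can in quasi-polynomial time find a longest induced path, find a longest induced cycle, and test for any fixed induced minor.
\end{corollary}

\subsection{The construction: a first look}
Let us explain how a graph can have many induced paths and no long necklace. Start with a long chain of diamonds, and label each diamond with a letter. Add edges which force an induced path running through the whole chain to make the same choice in all diamonds with the same letter. With $s$ letters, $2^s$ induced paths remain.

Now spell out the word $121312141213121\cdots$ along the chain. A necklace would need several letters, each used in only one place. But between any two different letters of this word there is an occurrence of every smaller letter, and this keeps all necklaces short. The word has about $2^s$ positions, so we have gained nothing yet. The gain comes from substituting the word into itself: each substitution multiplies the number of letters by roughly $\log n$, and lengthens the longest necklace by only a constant.

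The word above is due to Zimin \cite{Zimin}. It also underlies the graphs of logarithmic treewidth without two anticomplete cycles constructed in \cite{Bonamy}. The edges that synchronize the diamonds form complete bipartite graphs, as in the columns of the loom grids of Bonnet and Chang (see \cite[Section~3]{CMPR}).

\subsection{Outline of the proof}
The upper bound takes three steps. In Section~\ref{sec:shatter} we show that a graph with too many induced paths has, as an induced minor, a path together with many pairwise non-adjacent detours, where no vertex of the path is adjacent to many detours. To do so, we try to recover each induced path from its ends by repeated bisection, with a little advice at each scale. A theorem of Alon, Hanneke, Holzman and Moran \cite{AHHM} provides the advice, unless at some scale there are many independent choices.

In Section~\ref{sec:three} we show that three anticomplete paths, each adjacent to every vertex of a large stable set, yield a chain of squares. The obstacle is that some vertices of the stable set may have neighbors everywhere along a path, interrupting all routes between the others. Such ``interrupted'' configurations were studied by Alecu, Chudnovsky, Hajebi and Spirkl \cite{ACHS}. We peel off the interrupting vertices in rounds, and show that $\log n$ rounds suffice. In Section~\ref{sec:one} we pass from one path to three, using an interval argument from \cite[Section~5]{ACHS}.

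Section~\ref{sec:lower} contains the lower bound, whose analysis uses the transition graphs of \cite[Section~6]{ACHS}. The results stated above are deduced in Section~\ref{sec:end}.

\section{Preliminaries}\label{sec:prelim}

From here on, a \emph{path} in a graph always means an induced path. We identify induced subgraphs with their vertex sets. A set $F$ \emph{sees} a vertex $x$ if $x$ has a neighbor in $F$. A \emph{model} of $H$ in $G$ is a family of pairwise disjoint connected \emph{branch sets}, one for each vertex of $H$, such that two branch sets are joined by an edge exactly when the corresponding vertices are adjacent. Thus $H$ is an induced minor of $G$ if and only if there is a model of $H$ in $G$.

Our first lemma lets us move between necklaces and chains.

\begin{lemma}\label{lem:chains}
Let $k\in\N$.
\begin{enumerate}[\rm (a)]
\item Every $k$-necklace has a $k$-chain as an induced minor.
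\item Every graph with a $(2k-1)$-chain as an induced minor contains a $k$-necklace.
\item Every $(2k-1)$-chain has $\Sigma_k$ or $\Delta_k$ as an induced minor.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), consider a bead with paths $P,P'$ from $u$ to $v$, and let $D$ be a component of $P'\setminus P$. The two neighbors of $D$ along $P'$ are non-adjacent and lie in $P$. So the first and last neighbors $x,y$ of $D$ in $P$ are distinct and non-adjacent. The subpath of $P$ from $u$ to $x$, the subpath from $y$ to $v$, the part strictly between $x$ and $y$, and $D$ form a model of a square or a diamond. Do this in every bead, and merge the branch sets that share a joint.

For (b), let $C_0,\dots,C_{2k-1}$ be the branch sets of the joints, and let $A_i,A_i'$ be the other two branch sets of the $i$th bead. For $r\in[k-1]$, let $M_r$ be a minimal path in $A_{2r}$ with a neighbor in both $C_{2r-1}$ and $C_{2r}$. Exactly one vertex $v_r$ of $M_r$ has a neighbor in $C_{2r-1}$. Choose $v_0\in C_0$ and $v_k\in C_{2k-1}$, put $M_0=\emptyset$, and for $r\in[k]$ let
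\[W_r=M_{r-1}\cup C_{2r-2}\cup A_{2r-1}\cup A'_{2r-1}\cup C_{2r-1}\cup\{v_r\}.\]
Consecutive sets $W_r,W_{r+1}$ meet in $v_r$ and are otherwise anticomplete, and non-consecutive ones are anticomplete. There is a path from $v_{r-1}$ to $v_r$ in $W_r\setminus A'_{2r-1}$, and it must meet $A_{2r-1}$. There is another in $W_r\setminus A_{2r-1}$. These two paths form a bead, and the $k$ beads form a necklace.

For (c), keep $k$ beads of the same kind and contract each of the others to a vertex.
\end{proof}

Let $\mc F$ be a family of partial functions from a set $\Omega$ to $\{0,1\}$. A set $A\subseteq\Omega$ is \emph{shattered} by $\mc F$ if every function $A\to\{0,1\}$ is the restriction of a member of $\mc F$. We need the following disambiguation theorem. We repeat its short proof in order to record an explicit bound.

\begin{theorem}[Alon, Hanneke, Holzman and Moran \cite{AHHM}]\label{thm:AHHM}
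Let $|\Omega|=N$, and suppose that $\mc F$ shatters no set of size $s$. Then there is a set of at most $2^{s\log^2(N+1)}$ functions $\Omega\to\{0,1\}$ such that every member of $\mc F$ extends to one of them.
\end{theorem}

\begin{proof}
For $\mc G\subseteq\mc F$, let $\operatorname{sh}(\mc G)$ be the number of sets shattered by $\mc G$. This number is at most $(N+1)^s$, and it is positive if $\mc G\neq\emptyset$. For $\omega\in\Omega$, let $\mc G_{\omega,b}$ consist of the members of $\mc G$ with value $b$ at $\omega$. A set shattered by $\mc G_{\omega,0}$ or $\mc G_{\omega,1}$ avoids $\omega$ and is shattered by $\mc G$. If it is shattered by both, then it remains shattered by $\mc G$ after adding $\omega$. Hence $\operatorname{sh}(\mc G)\ge \operatorname{sh}(\mc G_{\omega,0})+\operatorname{sh}(\mc G_{\omega,1})$.

To extend $f\in\mc F$, start with $\mc G=\mc F$ and scan $\Omega$ in a fixed order. At $\omega$, let $b$ maximize $\operatorname{sh}(\mc G_{\omega,b})$, preferring $0$ in a tie. If $f(\omega)=1-b$, then output $1-b$, call $\omega$ a mistake, and replace $\mc G$ by $\mc G_{\omega,1-b}$. Otherwise output $b$. The output extends $f$ and is determined by the set of mistakes. Each mistake at least halves $\operatorname{sh}(\mc G)$, and $f$ stays in $\mc G$. So there are at most $s\log(N+1)$ mistakes, and at most $(N+1)^{s\log(N+1)}$ possible outputs.
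\end{proof}

Finally, let $\lambda,d\in\N$ and let $X$ be a stable set in a graph $H$. A \emph{$(\lambda,d)$-row for $X$} is a path $L$ in $H\setminus X$ such that:
\begin{itemize}
\item $L$ has at most $2^\lambda$ vertices;
\item $L$ sees every vertex of $X$; and
\item each vertex of $L$ has at most $d$ neighbors in $X$.
\end{itemize}
If a subpath of $L$ sees every vertex of some $X'\subseteq X$, then it is a $(\lambda,d)$-row for $X'$.

\section{Many paths, many detours}\label{sec:shatter}

The aim of this section is to turn a counting hypothesis into a structure:

\begin{theorem}\label{thm:detours}
Let $G$ be a graph on $n\ge2$ vertices, let $\lambda=\lceil\log n\rceil$ and let $s\in\N$. If $\pi(G)>2^{28s\lambda^3}$, then some induced minor of $G$ has a stable set $X$ of size $s$ and a $(\lambda,3\lambda+6)$-row $L$ for $X$, such that every vertex of $X$ has two non-adjacent neighbors in $L$.
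\end{theorem}

\begin{proof}
Since $n^3\le 2^{3s\lambda^3}$, there is $\ell\in[n-1]$ such that $G$ has more than $n^2\,2^{25s\lambda^3}$ paths of length $\ell$. Give each of them a direction, so that its vertices occupy the \emph{positions} $0,\dots,\ell$. Let $\mc P$ be the resulting set.

For $0\le j\le\lambda$, the \emph{$j$-blocks} are the intervals of positions
\[\big[\,i2^j,\ \min\{(i+1)2^j,\ell\}\,\big],\qquad 0\le i<\ell/2^j.\]
The $0$-blocks are the pairs of consecutive positions, and the only $\lambda$-block is $[0,\ell]$. Every $(j+1)$-block is either a $j$-block or the union of two $j$-blocks. In the latter case we call their common position its \emph{middle}. A subset of $\mc P$ is \emph{$j$-rigid} if any two of its members that agree at both ends of a $j$-block agree throughout that block.

The set $\mc P$ is $0$-rigid, while a $\lambda$-rigid set has at most $n^2$ members. By the size of $\mc P$, it follows that:

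\claim{\label{c:rigid}There are $j<\lambda$ and a $j$-rigid set $\mc Q\subseteq\mc P$ that cannot be partitioned into at most $2^{25s\lambda^2}$ sets that are $(j+1)$-rigid.}

Fix $j$ and $\mc Q$ as in \eqref{c:rigid}. We deduce:

\claim{\label{c:cube}There are distinct $(j+1)$-blocks $I_1,\dots,I_s$ and, for each $i\in[s]$, two distinct paths $Q_i^0,Q_i^1$ with the same ends, with the following property. For every $\sigma\in\{0,1\}^s$, some $P_\sigma\in\mc Q$ has $Q_i^{\sigma_i}$ as its subpath on $I_i$ for all $i\in[s]$.}

Order $V(G)$ linearly. Let $\Omega$ be the set of tuples $(I,u,v,w,w')$, where $I$ is a $(j+1)$-block that has a middle, $u,v,w,w'\in V(G)$, and $w<w'$. Then $|\Omega|+1\le n^5$. For $P\in\mc Q$ define a partial function $f_P$ on $\Omega$ as follows. Its value at $(I,u,v,w,w')$ is $0$ if the vertices of $P$ at the start, middle and end of $I$ are $u,w,v$. It is $1$ if they are $u,w',v$, and it is undefined otherwise.

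Suppose that $f_P$ and $f_{P'}$ have a common extension, and that $P,P'$ agree at the ends of a $(j+1)$-block $I$. If $I$ has a middle, then they agree there too, since otherwise $f_P$ and $f_{P'}$ would take different values on a tuple. As $\mc Q$ is $j$-rigid, $P$ and $P'$ agree throughout $I$. Thus the members of $\mc Q$ whose functions extend to a given total function form a $(j+1)$-rigid set. By \eqref{c:rigid} and Theorem~\ref{thm:AHHM}, the functions $f_P$ shatter some $s$ tuples $\omega_1,\dots,\omega_s$.

Let $I_i$ be the block of $\omega_i$. The value of $f_P$ at $\omega_i$, when defined, determines the vertices of $P$ at the start, middle and end of $I_i$. It therefore determines the value of $f_P$ at every other tuple with block $I_i$, and so $I_1,\dots,I_s$ are distinct. By $j$-rigidity, all $P\in\mc Q$ with $f_P(\omega_i)=b$ have the same subpath $Q_i^b$ on $I_i$. The paths $Q_i^0$ and $Q_i^1$ have the same ends and differ at the middle. This proves \eqref{c:cube}.
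\medskip

Let $T_i^b$ be the interior of $Q_i^b$. For every $\sigma$, the sets $T_1^{\sigma_1},\dots,T_s^{\sigma_s}$ are pairwise anticomplete, because they lie on $P_\sigma$ in the interiors of distinct blocks. For $x\in V(G)$, let $J(x)$ be the set of all $i$ such that $x$ has a neighbor in $T_i^0\cup T_i^1$. Next we show:

\claim{\label{c:light}There is $\sigma\in\{0,1\}^s$ such that $|J(x)|\le3\lambda+6$ for every $x\in P_\sigma$.}

Choose $\sigma$ uniformly at random, and let $x\in V(G)$ satisfy $|J(x)|>3\lambda+6$. For each $i\in J(x)$, fix $b_i$ such that $x$ has a neighbor in $T_i^{b_i}$. Let $\xi$ count the indices $i\in J(x)$ with $\sigma_i=b_i$. If $x\in P_\sigma$, then $x$ has at most two neighbors in $P_\sigma$, and so $\xi\le2$. Since $(3/4)^3<1/2$, Markov's inequality gives
\[\Pr[x\in P_\sigma]\le\Pr[\xi\le2]\le4\,\mathbb E\big[2^{-\xi}\big]=4(3/4)^{|J(x)|}<2^{-\lambda}\le 1/n.\]
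The union bound over $x$ now proves \eqref{c:light}.
\medskip

Let $\sigma$ be as in \eqref{c:light}, and let $L=P_\sigma$. For each $i$, the ends of $Q_i^{1-\sigma_i}$ are in $L$. This path is not contained in $L$, because the only path in $L$ with those ends is $Q_i^{\sigma_i}$. Let $D_i$ be a component of $Q_i^{1-\sigma_i}\setminus L$. Its two neighbors along $Q_i^{1-\sigma_i}$ are non-adjacent and belong to $L$. Since $D_i\subseteq T_i^{1-\sigma_i}$, the sets $D_1,\dots,D_s$ are pairwise anticomplete, and by \eqref{c:light} each vertex of $L$ has neighbors in at most $3\lambda+6$ of them. Contracting each $D_i$ to a vertex in $G[L\cup D_1\cup\dots\cup D_s]$ yields the required induced minor.
\end{proof}

\section{Stringing the beads}\label{sec:three}

Throughout this section and the next, $\lambda,d\in\N$ are fixed, a \emph{row} means a $(\lambda,d)$-row, and
\[\gamma=(16\lambda)^{12}=2^{48}\lambda^{12}.\]
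Here we show that three rows are enough to build a chain:

\begin{theorem}\label{thm:three}
Let $K\in\N$, and let $X$ be a stable set in a graph $H$ with $|X|\ge d\gamma^{K+1}$. If there are three pairwise anticomplete rows for $X$, then $\Sigma_K$ is an induced minor of $H$.
\end{theorem}

We begin with a single row. We wish to cut it into pieces so that each piece sees few vertices of $X$, while each vertex of $X$ is seen by a fair proportion of the pieces. This may be impossible, because a few vertices with neighbors everywhere can force the pieces to be very short. But then discarding those vertices halves the number of pieces, and this cannot happen more than $\lambda$ times.

\begin{lemma}\label{lem:thin}
Let $L$ be a row for $X$, and let $m$ be an integer with $d\le m\le|X|$. Then there are $X'\subseteq X$ with $|X'|\ge|X|/(2\lambda)$ and a partition $\mc I$ of $L$ into subpaths such that:
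\begin{enumerate}[\rm (a)]
\item each member of $\mc I$ sees at most $m$ vertices of $X'$; and
\item each vertex of $X'$ is seen by at least $m|\mc I|/(8|X|)$ members of $\mc I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $U\subseteq X$, let $t(U)$ be the least number of subpaths into which $L$ can be partitioned so that each sees at most $m$ vertices of $U$. The partition into single vertices shows that $t(U)$ exists and $1\le t(U)\le2^\lambda$. Choose an integer $j\ge0$ and a set $U\subseteq X$ with
\[|X\setminus U|\le\frac{j|X|}{2\lambda}\qquad\text{and}\qquad t(U)\le2^{\lambda-j},\]
and with $j$ maximum. The choice $j=0$, $U=X$ is available, and necessarily $j\le\lambda$. In particular $|U|\ge|X|/2$.

Let $\mc I$ be a partition attaining $t=t(U)$, and put $\delta=m/(8|X|)\le1/8$. Let $X'$ consist of the vertices of $U$ seen by at least $\delta t$ members of $\mc I$. Then (a) and (b) hold, so suppose for a contradiction that $|X'|<|X|/(2\lambda)$. The set $U'=U\setminus X'$ is then non-empty. Each of its vertices is seen by at least one and fewer than $\delta t$ members of $\mc I$, and so $t>8$.

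Give each member of $\mc I$ a weight equal to the number of vertices of $U'$ that it sees. Each weight is at most $m$, and the total weight is less than $\delta t|X|=mt/8$. Going along $L$, merge consecutive members greedily into groups of weight at most $m$. Any two consecutive groups have total weight more than $m$. So the number $t'$ of groups satisfies $\lfloor t'/2\rfloor<t/8$, and hence
\[t(U')\le t'<t/4+1\le t/2\le 2^{\lambda-j-1}.\]
Also $|X\setminus U'|\le(j+1)|X|/(2\lambda)$. This contradicts the maximality of $j$.
\end{proof}

The next lemma finds a vertex $y$ that can serve as the next joint of a chain. We need two routes to $y$ that avoid all vertices to be used later, and this is why we work with three rows.

\begin{lemma}\label{lem:step}
Let $L_1,L_2,L_3$ be rows for $X$, each with a chosen direction, and let $|X|\ge200\lambda^3d$. Then there are $y\in X$, $Z\subseteq X\setminus\{y\}$ and a subpath $F_i$ of each $L_i$ such that:
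\begin{enumerate}[\rm (a)]
\item $|Z|\ge128|X|/\gamma$;
\item each $F_i$ is a row for $Z$ and does not see $y$; and
\item for at least two values of $i$, no vertex of $Z$ has a neighbor in $L_i$ before the first neighbor of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=\lfloor|X|/(200\lambda^3)\rfloor$. Then $m\ge d$ and $m\ge|X|/(400\lambda^3)$. Put $X_0=X$, and for $i=1,2,3$ apply Lemma~\ref{lem:thin} to $L_i$, $X_{i-1}$ and $m$, obtaining a set $X_i$ and a partition $\mc I_i$. This is allowed since $|X_{i-1}|\ge|X|/(2\lambda)^{i-1}\ge m$. We have $|X_3|\ge|X|/(8\lambda^3)\ge25$. Each member of $\mc I_i$ sees at most $m$ vertices of $X_3$. Also, each vertex of $X_3$ is seen by a uniformly random member of $\mc I_i$ with probability at least $m/(8|X|)\ge1/(3200\lambda^3)$.

Each row $L_i$ orders $X_3$ by the position of the first neighbor, with ties broken arbitrarily.

\claim{\label{c:orders}There are disjoint sets $Y,Z_0\subseteq X_3$, each of size at least $|X|/(56\lambda^3)$, such that all of $Y$ precedes all of $Z_0$ in at least two of the three orders.}

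Let $X^*\subseteq X_3$ have even size at least $|X_3|-1$. Each order splits $X^*$ into an early half and a late half. Every vertex is early in two of the orders or late in two of them. So for some two orders, at least a third of $X^*$ is early in both or late in both. Let $Y$ be the set of vertices early in both, and $Z_0$ the set of vertices late in both. Since all halves have the same size, $|Y|=|Z_0|$. Hence $|Y|\ge(|X_3|-1)/6\ge|X_3|/7$. This proves \eqref{c:orders}.
\medskip

Choose $F_i\in\mc I_i$ uniformly and independently, and let $Z$ be the set of vertices of $Z_0$ seen by all of $F_1,F_2,F_3$. The expected size of $Z$ is at least
\[\frac{|X|}{56\lambda^3\,(3200\lambda^3)^3}\ge\frac{|X|}{2^{41}\lambda^{12}}=\frac{128|X|}{\gamma}.\]
Fix a choice for which (a) holds. Together, $F_1,F_2,F_3$ see at most $3m<|Y|$ vertices of $Y$. Let $y\in Y$ be seen by none of them. Then (b) holds, and (c) follows from \eqref{c:orders}.
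\end{proof}

We now add one square at a time. Given pairwise anticomplete rows $L_1,L_2,L_3$ for $X$, a \emph{root} is a non-empty connected set $C$ such that:
\begin{itemize}
\item $C$ is disjoint from the rows and anticomplete to $X$; and
\item each $L_i$ has exactly one vertex with a neighbor in $C$, and this vertex is an end of $L_i$.
\end{itemize}
We regard $\Sigma_0$ as a single joint.

\begin{lemma}\label{lem:rooted}
Let $K\ge0$ be an integer, let $L_1,L_2,L_3$ be pairwise anticomplete rows for $X$ with root $C$, and let $|X|\ge d\gamma^K$. Then there is a model of $\Sigma_K$ in which $C$ is the branch set of the first joint, and all other branch sets lie in $X\cup L_1\cup L_2\cup L_3$.
\end{lemma}

\begin{proof}
We use induction on $K$. The case $K=0$ is trivial, so let $K\ge1$. Direct each $L_i$ away from the end $h_i$ that has a neighbor in $C$. Let $X^-$ consist of the vertices of $X$ adjacent to none of $h_1,h_2,h_3$. Then $|X^-|\ge|X|-3d\ge|X|/2\ge200\lambda^3d$, and each $L_i^-=L_i\setminus\{h_i\}$ is a row for $X^-$. Apply Lemma~\ref{lem:step} to $X^-$ and these rows, obtaining $y$, $Z$ and $F_1,F_2,F_3$. By symmetry, we may assume that Lemma~\ref{lem:step}(c) holds for $i=1,2$.

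For $i\in\{1,2\}$, let $f_i$ be the first neighbor of $y$ in $L_i$, and let $R_i$ be the part of $L_i$ strictly before $f_i$. Then $h_i\in R_i$, and $R_i$ is anticomplete to $Z$. The subpath $F_i$ sees a vertex of $Z$ and does not contain $f_i$, so it lies after $f_i$. Let $g_i$ be the last neighbor of $y$ before $F_i$; possibly $g_i=f_i$. Let $g_3$ be a neighbor of $y$ in $L_3^-$ that is closest to $F_3$ along $L_3^-$.

For $i\in\{1,2,3\}$, let $L_i'$ consist of $F_i$ and the vertices of $L_i$ strictly between $g_i$ and $F_i$. This is a subpath of $L_i^-$ that does not see $y$, and one of its ends is adjacent to $g_i$. Put
\[C'=\{y,f_1,f_2,g_1,g_2,g_3\},\]
and let $X'$ be the set of vertices of $Z$ with no neighbor in $C'$. We claim:

\claim{\label{c:newroot}The paths $L_1',L_2',L_3'$ are pairwise anticomplete rows for $X'$ with root $C'$, and $|X'|\ge d\gamma^{K-1}$.}

The paths lie in different rows $L_i$, and they are rows for $X'$ because $F_i\subseteq L_i'$. The set $C'$ is connected, since $y$ is adjacent to its other vertices. For $i\in\{1,2\}$, the vertex $f_i$ is equal to $g_i$ or lies before it, while $L_i'$ lies after $g_i$. So for each $i\in\{1,2,3\}$, the path $L_i'$ is disjoint from $C'$, and its only vertex with a neighbor in $C'$ is the end next to $g_i$. Finally, as $X$ is stable and $|X|/\gamma\ge d$,
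\[|X'|\ge|Z|-5d\ge 64|X|/\gamma-5d\ge|X|/\gamma.\]
This proves \eqref{c:newroot}.
\medskip

By \eqref{c:newroot} and the induction hypothesis, there is a model of $\Sigma_{K-1}$ whose first joint has branch set $C'$, and whose other branch sets lie in $W=X'\cup L_1'\cup L_2'\cup L_3'$.

The set $C$ is anticomplete to $C'\cup W$, because $C'\cup W\subseteq X\cup L_1^-\cup L_2^-\cup L_3^-$. The paths $R_1,R_2$ are anticomplete to each other and disjoint from $C\cup C'$, and each has a neighbor in $C$ and a neighbor in $C'$. Moreover, for $i\in\{1,2\}$, the path $R_i$ is anticomplete to $W$. Indeed, it is anticomplete to $Z$ and to the other two rows, and $g_i$ lies between $R_i$ and $L_i'$. Hence adding the branch sets $C,R_1,R_2$ gives the required model of $\Sigma_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Add to $H$ a new vertex adjacent to exactly one end of each of the three rows, and to nothing else. This vertex is a root. By Lemma~\ref{lem:rooted}, there is a model of $\Sigma_{K+1}$ in which it forms the branch set of the first joint. The last $K$ squares give a model of $\Sigma_K$ in $H$.
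\end{proof}

\section{One row is enough}\label{sec:one}

Theorem~\ref{thm:detours} supplies one row, whereas Theorem~\ref{thm:three} asks for three. We close this gap as follows.

\begin{theorem}\label{thm:one}
Let $K\in\N$, and let $X$ be a stable set in a graph $H$ with $|X|\ge21K^3d^2\gamma^{2K+2}$. Let $L$ be a row for $X$ in which every vertex of $X$ has two non-adjacent neighbors. Then $H$ has a $K$-chain as an induced minor.
\end{theorem}

If $M$ is a row for $U$ and $x\in U$, then the \emph{span} of $x$ in $M$ is the minimal subpath of $M$ containing all neighbors of $x$ in $M$. The next lemma is the interval argument of \cite[Section~5]{ACHS}.

\begin{lemma}\label{lem:split}
Let $a,b\in\N$, and let $M$ be a row for $U$, where $|U|\ge a(b+d)$. Then either some $a$ vertices of $U$ have pairwise disjoint spans in $M$, or $M$ contains two anticomplete rows for some $b$-element subset of $U$.
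\end{lemma}

\begin{proof}
If no $a$ of the spans are pairwise disjoint, then some set of at most $a-1$ vertices of $M$ meets all of them, since they are intervals. So some $u\in M$ lies in the spans of at least $b+d$ vertices of $U$. At least $b$ of these vertices are non-adjacent to $u$, and each of those has a neighbor on both sides of $u$. The two components of $M\setminus\{u\}$ are the required rows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Suppose that $H$ has no $K$-chain as an induced minor. Let $b=d\gamma^{K+1}$ and $q=4K^2+1$. Then
\[|X|\ge21K^3b^2\ge K\big(q(b+d)^2+d\big).\]
First we show:

\claim{\label{c:two}There are two anticomplete rows $M_1,M_2$ for a set $X_1\subseteq X$ of size $q(b+d)^2$.}

Otherwise, by Lemma~\ref{lem:split}, some $x_1,\dots,x_K\in X$ have pairwise disjoint spans in $L$, occurring in this order. Let $v_0$ be the first vertex of the span of $x_1$, and let $v_i$ be the last vertex of the span of $x_i$. The subpath of $L$ from $v_{i-1}$ to $v_i$ forms a bead together with $x_i$, because the first and last neighbors of $x_i$ are distinct and non-adjacent. These beads form a $K$-necklace, contrary to Lemma~\ref{lem:chains}(a). This proves \eqref{c:two}.

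\claim{\label{c:ladder}Some $q$ vertices of $X_1$ have pairwise disjoint spans both in $M_1$ and in $M_2$.}

By Theorem~\ref{thm:three}, no $b$-element subset of $X_1$ has three pairwise anticomplete rows. Thus neither $M_1$ nor $M_2$ contains two anticomplete rows for such a subset. By Lemma~\ref{lem:split} applied to $M_1$ and $X_1$, there is $X_2\subseteq X_1$ of size $q(b+d)$ whose vertices have pairwise disjoint spans in $M_1$. Applying the lemma again, to $M_2$ and $X_2$, proves \eqref{c:ladder}.
\medskip

By \eqref{c:ladder} and the Erd\H{o}s--Szekeres theorem on monotone subsequences \cite{ES}, after possibly reversing $M_2$, there are $x_0,\dots,x_{2K}\in X_1$ whose spans are pairwise disjoint and occur in this order in both rows. For $0\le i\le K$, let $C_i$ consist of $x_{2i}$ and its two spans. For $i\in[K]$, let $A_i$ and $A_i'$ be the parts of $M_1$ and $M_2$, respectively, that lie strictly between the spans of $x_{2i-2}$ and $x_{2i}$. These parts are non-empty, as they contain the spans of $x_{2i-1}$. The sets $C_i,A_i,A_i'$ form a model of $\Sigma_K$, a contradiction.
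\end{proof}

\section{Beads that move together}\label{sec:lower}

We turn to the lower bound:

\begin{theorem}\label{thm:lower}
For all $j,m\in\N$, there is a graph with at most $3\cdot2^{mj}$ vertices and at least $2^{m^j}$ paths that contains no $(20j+9)$-necklace.
\end{theorem}

The Zimin words are given by $Z_1=1$ and $Z_{i}=Z_{i-1}\,i\,Z_{i-1}$. Fix $m$. We define a word $W_j$ over the alphabet $[m]^j$ recursively. The word $W_0$ has a single letter, the empty tuple. For $j\ge1$, we obtain $W_j$ from $Z_m$ by replacing each occurrence of $i$ by a copy of $W_{j-1}$ in which every letter $x$ is renamed $(i,x)$. Thus $W_j$ has length $(2^m-1)^j$ and uses all $m^j$ letters.

For a word $W$ and a set $A$ of its letters, let $W|A$ be obtained by deleting all letters outside $A$. The \emph{transition graph} of $W|A$ has vertex set $A$, and two distinct letters are adjacent if they are consecutive somewhere in $W|A$. The point of the construction is that all these graphs are shallow.

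\begin{lemma}\label{lem:word}
Let $A\subseteq[m]^j$ be non-empty, and let $r$ be its lexicographically least element. Then $W_j|A$ begins and ends with $r$, and its transition graph is a subgraph of a tree on $A$ in which every vertex has distance at most $j$ from $r$.
\end{lemma}

\begin{proof}
Let $B\subseteq[m]$ be non-empty. Then $Z_m|B$ begins and ends with $\min B$, and one of every two consecutive letters is $\min B$. This is clear if $B=\{m\}$. Otherwise it follows by induction on $m$, since $Z_m|B$ consists of two copies of $Z_{m-1}|(B\setminus\{m\})$, possibly with $m$ between them.

We now use induction on $j$, the case $j=0$ being trivial. Let $A_i$ be the set of letters in $A$ with first coordinate $i$, and let $B=\{i:A_i\ne\emptyset\}$. For $i\in B$, let $r_i$ be the least element of $A_i$; so $r=r_{\min B}$. The word $W_j|A$ arises from $Z_m|B$ by replacing each $i$ by a fixed word over $A_i$. By induction, this word begins and ends with $r_i$, and its transition graph lies in a tree on $A_i$ of depth at most $j-1$ from $r_i$. Hence $W_j|A$ begins and ends with $r$, and every further transition is between $r$ and some $r_i$. Joining $r$ to each $r_i\neq r$ gives the required tree.
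\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $N=(2^m-1)^j$. Define $G$ on the vertices $c_0,\dots,c_N$ and $a_p,b_p$ for $p\in[N]$, with the following edges:
\begin{itemize}
\item each of $a_p,b_p$ is adjacent to $c_{p-1}$ and $c_p$; and
\item $a_p$ is adjacent to $b_q$ whenever positions $p$ and $q$ of $W_j$ carry the same letter, including when $p=q$.
\end{itemize}
Then $G$ has $3N+1\le3\cdot2^{mj}$ vertices. For a letter $x$, let $V_x$ be the set of all $a_p,b_p$ such that position $p$ carries $x$. It induces a complete bipartite graph, and the sets $V_x$ are pairwise anticomplete. Choosing one side of each $V_x$ and adding $c_0,\dots,c_N$ gives a path. Hence $\pi(G)\ge2^{m^j}$.

Let $T$ be a $k$-necklace in $G$, with beads $B_1,\dots,B_k$ and $k\ge3$. We must show that $k\le20j+8$. Call a letter $x$ \emph{active} if $T$ meets both sides of $V_x$, and let $A$ be the set of active letters. For $x\in A$, the set $T_x=T\cap V_x$ is connected and has diameter at most two. Let $T^\circ=T\setminus\bigcup_{x\in A}T_x$.

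\claim{\label{c:pieces}Every component $M$ of $T^\circ$ is a path whose interior vertices have degree two in $T$. If $M$ has neighbors in $T_x$ and $T_y$ for distinct $x,y\in A$, then $xy$ is an edge of the transition graph of $W_j|A$.}

If position $p$ carries an inactive letter, then $T$ contains at most one of $a_p,b_p$, and that vertex has no neighbors in $T$ other than $c_{p-1}$ and $c_p$. So $M$ is a path that takes one vertex from each of several consecutive terms of the sequence
\[\{c_0\},\{a_1,b_1\},\{c_1\},\dots,\{a_N,b_N\},\{c_N\}.\]
All positions used by $M$ carry inactive letters, and its interior vertices have degree two in $T$. The neighbors of $M$ in $T\setminus M$ lie in the terms immediately before and after $M$. If these terms meet $T_x$ and $T_y$, then $x$ and $y$ are consecutive in $W_j|A$. This proves \eqref{c:pieces}.
\medskip

Every bead contains a cycle, while $T^\circ$ is a forest by \eqref{c:pieces}. So we may choose $u\in B_1\setminus T^\circ$ and $v\in B_k\setminus T^\circ$. Call a vertex \emph{branching} if it has degree at least three in $T$.

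\claim{\label{c:short}There is a path $R$ in $T$ from $u$ to $v$ with at most $10j+3$ branching vertices.}

Define a graph on $A$ by making distinct $x,y$ adjacent if some component of $T^\circ$ has neighbors in both $T_x$ and $T_y$. This graph is connected, because $T$ is connected and the sets $T_x$ are pairwise anticomplete. By \eqref{c:pieces} it is a subgraph of the tree from Lemma~\ref{lem:word}. It therefore equals that tree, and has diameter at most $2j$. Hence $u$ and $v$ are joined by a walk made of at most $2j+1$ paths inside sets $T_x$, each with at most three vertices, and at most $2j$ paths inside $T^\circ$, each with at most two branching vertices. Let $R$ be a path from $u$ to $v$ within the vertex set of this walk. This proves \eqref{c:short}.
\medskip

For $2\le i\le k-1$, the path $R$ has a subpath $R_i\subseteq B_i$ between the ends of $B_i$. Since $B_i$ is connected and is not a path, some vertex of $R_i$ has a neighbor in $B_i\setminus R_i$. This vertex is branching: it has two further neighbors, either both in $R_i$, or one in $R_i$ and one in a neighboring bead. Each vertex belongs to at most two beads. So \eqref{c:short} gives $k-2\le2(10j+3)$, as required.
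\end{proof}

\section{Closing the clasp}\label{sec:end}

We first combine Sections~\ref{sec:shatter} and~\ref{sec:one} into an explicit upper bound.

\begin{theorem}\label{thm:upper}
If $G$ has $n\ge2$ vertices and contains no $k$-necklace, then $\pi(G)\le2^{(16\lceil\log n\rceil)^{72k}}$.
\end{theorem}

\begin{proof}
Let $\lambda=\lceil\log n\rceil$, $d=3\lambda+6$, $\gamma=(16\lambda)^{12}$, $K=2k-1$ and $s=\gamma^{3K+2}$. Since $d\le9\lambda$, we have $21K^3d^2\le\gamma^K$, and so $s\ge21K^3d^2\gamma^{2K+2}$. If $\pi(G)>2^{28s\lambda^3}$, then by Theorems~\ref{thm:detours} and~\ref{thm:one}, $G$ has a $K$-chain as an induced minor. This contradicts Lemma~\ref{lem:chains}(b). Therefore $\log\pi(G)\le28s\lambda^3\le\gamma^{3K+3}=\gamma^{6k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Theorem~\ref{thm:upper}. For $k\le50$, the $n$-vertex path gives the lower bound. For $k>50$, let $j=\lfloor(k-9)/20\rfloor$, so that $j>k/50$, and let $m=\lfloor(\log n-2)/j\rfloor$. The graph in Theorem~\ref{thm:lower} has at most $n$ vertices and contains no $k$-necklace. Add isolated vertices until it has exactly $n$. For large $n$ we have $m^j\ge(\log n/(2j))^j\ge(\log n)^{k/50}$.
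\end{proof}

For Corollary~\ref{cor:dichotomy} we use a standard fact about CMSO, due to Courcelle \cite{Courcelle}; see also \cite{meta}. Fix a sentence $\varphi$ and consider graphs with two labelled vertices. Call $B$ and $B'$ equivalent if, for every such graph $F$, gluing $F$ to $B$ along the labelled vertices gives a model of $\varphi$ exactly when gluing $F$ to $B'$ does. Then there are only finitely many equivalence classes.

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Suppose first that $\mc C$ is closed under induced minors. If it contains every $\Sigma_k$ or every $\Delta_k$, then $\pi_{\mc C}(3k+1)\ge2^k$ for all $k$. Otherwise it omits both $\Sigma_k$ and $\Delta_k$ for some $k$. By Lemma~\ref{lem:chains}(a) and (c), no member of $\mc C$ then contains a $(2k-1)$-necklace, and Theorem~\ref{thm:upper} applies.

Now suppose that $\mc C$ is hereditary and is defined by a CMSO sentence $\varphi$. By Theorem~\ref{thm:upper}, we may assume that $\mc C$ contains a $k$-necklace for every $k$. Regard the ends of a bead as its labelled vertices. From each equivalence class that contains a bead, select one, and let $c$ be the largest order of a selected bead. Take a $k$-necklace in $\mc C$, and replace its beads one at a time by the equivalent selected beads. The result is a $k$-necklace in $\mc C$ with at most $ck$ vertices. Hence $\pi_{\mc C}(ck)\ge2^k$ for all $k$.
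\end{proof}

To see that Corollary~\ref{cor:dichotomy} is sharp, consider the class of graphs with no $(2k-1)$-chain as an induced minor. It is closed under induced minors and is CMSO-definable. By Lemma~\ref{lem:chains}, it includes every graph containing no $k$-necklace, and none of its members contains a $(2k-1)$-necklace. So by Theorem~\ref{thm:main}, its number of paths grows as $2^{(\log n)^{\Theta(k)}}$.

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
By extending paths one vertex at a time, we can list all paths of $G$ in polynomial time per path. If their number exceeds the bound in Theorem~\ref{thm:upper}, we stop and report that $G$ contains a $k$-necklace. Otherwise the list is complete and has quasi-polynomial size.

A $k$-necklace is the union of two paths, so we can look for one by trying all pairs of paths and all choices of joints. An induced cycle is a path plus one vertex. Finally, in a model of a fixed graph $H$, each branch set can be shrunk to a union of at most $|V(H)|$ paths, running from one of its vertices to the ends of chosen edges to the neighboring branch sets. So it suffices to try all choices of at most $|V(H)|^2$ paths and all ways of assigning them to the vertices of $H$.
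\end{proof}

Our results locate the boundary between quasi-polynomial and exponential growth, but they do not determine which classes have polynomial growth. The graphs of Section~\ref{sec:lower} contain large complete bipartite graphs, and we do not know whether this is necessary. Is it true that, for all $k$ and $t$, graphs with no $k$-necklace and no $K_{t,t}$ subgraph have polynomially many induced paths?

\end{document}
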